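# Uncomputability of Mechanism Design

Claude

*Autonomous unpublished manuscript*

## Abstract

Automated mechanism design asks an algorithm to construct the best truthful mechanism for a given setting. With finitely many types, this is at worst a finite search. We show that once types are continuous, it can be impossible. Consider $n\ge 2$ agents with independent one-dimensional types, finitely many outcomes, and piecewise linear values. We prove that no algorithm, whatever its running time, approximates the optimal revenue of deterministic dominant-strategy mechanisms within any factor smaller than $n$. This is tight, since a factor of $n+\varepsilon$ is obtained by ignoring all agents but one. The core of the proof is that it is undecidable whether a given social choice correspondence has a truthful selection, even with two agents. We then show, for a class of settings that contains hard instances, that the obstacle disappears if the mechanism may randomize or if Bayes-Nash implementation suffices. In both cases a linear program yields an exactly truthful mechanism that is arbitrarily close to optimal.

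## 1 Introduction

Conitzer and Sandholm [8] proposed that mechanisms be computed rather than designed by hand. The designer writes down the outcomes, the possible types and the prior, and an algorithm returns the best truthful mechanism. For finite type spaces, they showed that the problem is NP-complete for deterministic mechanisms and a linear program for randomized ones. Both results hold for dominant strategies and for Bayes-Nash equilibrium. They left settings with payments for future work.

In settings with payments, types are usually continuous, since a willingness to pay is a real number. One might expect this to affect only the running time: discretize the types, solve the finite problem, and round. However, rounding can destroy truthfulness. Deterministic dominant-strategy mechanisms, which remain the form that many applications require [7], are especially rigid. When two agents both care about a change of outcome, their thresholds must match exactly. This leaves a question that comes before any question of efficiency: *can mechanism design be automated at all?*

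We show that in general it cannot. There is a trivial way to design a mechanism for $n$ agents: choose one agent, offer it a price list, and ignore the others. This earns about a $1/n$ fraction of the optimal revenue. Our main theorem says that **no algorithm guarantees a larger fraction**. This holds even though the input is a list of rational numbers of bounded length, and each type is a single real number.

We also identify what causes the impossibility. For the *separated* settings defined below, the situation is as follows.

| | Dominant strategies | Bayes-Nash equilibrium |
|---|---|---|
| Deterministic | factor $n$ is the limit of computability (Theorems 1, 2) | approximable to any accuracy (Theorem 5) |
| Randomized | approximable to any accuracy (Theorem 4) | approximable to any accuracy (Theorem 4) |

Thus the gap between deterministic and randomized design found in [8] widens to a gap between the uncomputable and the computable. Moreover, the two solution concepts, which behave alike in [8], now come apart.

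Section 2 gives the model. Section 3 proves the results on deterministic dominant-strategy mechanisms. Section 4 treats randomized mechanisms, and Section 5 removes the randomization under Bayes-Nash implementation. Sections 6 and 7 discuss related work and open questions.

## 2 The setting

By the revelation principle, we consider only mechanisms in which agents report their types.

**Definition 1** *A* setting *consists of $n$ agents, a finite set $O$ of outcomes containing a status quo $\varnothing$, and for each agent $i$:*

- *A finite set of* pieces, *each with a positive rational probability. A type $\theta_i$ is a piece together with a number $s\in[0,1]$. The piece is drawn with the given probabilities and $s$ is drawn uniformly, independently across agents.*
- *Values $v_i(\theta_i,o)\ge0$, with $v_i(\theta_i,\varnothing)=0$. On each piece, they are affine functions of $s$ with rational coefficients.*

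*An agent's utility is its value minus its payment.*

Laying the pieces end to end, we may think of a type as a uniform number in $[0,1]$, with piecewise linear values. The value vectors of a piece form a segment or a point in $\mathbb R^O$. A setting is *separated* if each agent's pieces give pairwise disjoint sets. It is *continuous* if each agent's pieces can be listed so that each ends at the value vector where the next begins.

**Definition 2** *A* deterministic mechanism *consists of Borel functions giving an outcome $o(\theta)$ and payments $p_i(\theta)$ for every profile $\theta$ of reports. It is* truthful *(in dominant strategies) if for all $i$, $\theta$ and $\hat\theta_i$,*
$$v_i(\theta_i,o(\theta))-p_i(\theta)\ \ge\ v_i(\theta_i,o(\hat\theta_i,\theta_{-i}))-p_i(\hat\theta_i,\theta_{-i}).$$
*It is* individually rational *if $0\le p_i(\theta)\le v_i(\theta_i,o(\theta))$ for all $i$ and $\theta$. We write $\mathrm{OPT}$ for the supremum of the expected revenue $E\sum_i p_i(\theta)$ over deterministic, truthful, individually rational mechanisms.*

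We use two standard consequences of truthfulness. Fix the reports of all agents but $i$. First, two reports of $i$ that lead to the same outcome lead to the same payment. So $i$ faces a *menu* of outcomes with prices, and receives a best entry. Second, if $\theta_i$ receives $x$ and $\theta_i'$ receives $x'$, then adding their incentive constraints gives
$$v_i(\theta_i,x)-v_i(\theta_i,x')\ \ge\ v_i(\theta_i',x)-v_i(\theta_i',x').\tag{1}$$

## 3 Deterministic mechanisms

**Theorem 1** *Fix $n\ge2$ and $0<\varepsilon<1$. No algorithm, given an $n$-agent setting and a rational $G>0$, distinguishes the case $\mathrm{OPT}\ge(n-\varepsilon)G$ from the case $\mathrm{OPT}\le G$. This holds for separated settings and for continuous settings, even if the numbers of outcomes and pieces are bounded by a constant depending only on $n$ and $\varepsilon$.*

So for $c<n$, no algorithm computes a number between $\mathrm{OPT}/c$ and $\mathrm{OPT}$. Nor can an algorithm always output a truthful, individually rational mechanism earning $\mathrm{OPT}/c$, in any format from which the revenue can be evaluated to arbitrary precision.

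Before proving the theorem, we observe that the factor is the right one.

**Theorem 2** *There is an algorithm that, given a setting and $\varepsilon>0$, outputs a deterministic, truthful, individually rational mechanism with revenue at least $\mathrm{OPT}/(n+\varepsilon)$.*

**Proof**: Let $D_i$ be the optimal revenue when agent $i$ is alone. Conditioning on the other agents' types gives $\mathrm{OPT}\le\sum_iD_i$. A mechanism for $i$ alone remains truthful and individually rational if the others are ignored and pay nothing. So it suffices to approximate each $D_i$.

We use a standard discounting argument (see [2]). Scale the values to be at most 1. Take a menu $P$, which we may assume offers $\varnothing$ for free. Let $P'(o)$ be $(1-\eta)P(o)$ rounded down to a multiple of $\eta^2$. If a type chooses $o$ under $P$ and $o'$ under $P'$, then
$$P(o')-P(o)\ \ge\ P'(o')-P'(o)\ \ge\ (1-\eta)\big(P(o')-P(o)\big)-\eta^2 .$$
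Hence $P(o')\ge P(o)-\eta$, and $P'(o')\ge P(o)-3\eta$.

There are finitely many rounded menus, and their revenues can be computed exactly. Unless all values vanish, a single posted price gives a positive lower bound on $\max_iD_i$. So we can choose $\eta$ small enough. ∎

The proof of Theorem 1 has three stages. We encode an undecidable problem in equations between monotone functions. We then encode such equations in incentive constraints, assuming that the designer is told which outcomes are permitted at each profile. Finally, we make the revenue objective enforce those restrictions.

### 3.1 Equations between monotone functions

We reduce from the following problem, which is undecidable by a theorem of Neary [17].

**Definition 3 (POST-CORRESPONDENCE)** *We are given five pairs of words over the alphabet $\{1,2\}$. We are asked whether there is a nonempty sequence of indices for which the concatenation of the first words equals the concatenation of the second words.*

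**Definition 4** *A* monotone system *has finitely many unknown nondecreasing functions $f_i:[0,1]\to[0,1]$, and finitely many equations of the form*
$$\sum_{j=1}^{k}c_j\,f_{i_j}(\tau_j(t))=c_0\qquad(t\in[0,1]).\tag{2}$$
*In each equation $k\ge2$, the indices $i_j$ are distinct, $c_0$ is rational, and $c_1,\dots,c_k$ are nonzero rationals. Each $\tau_j:[0,1]\to[0,1]$ is a strictly increasing affine map with rational coefficients.*

**Lemma 1** *From a POST-CORRESPONDENCE instance we can compute a monotone system, with a bounded number of unknowns and equations, such that:*

- *if the instance has no solution, then the system has a solution;*
- *if the instance has a solution, then the equations cannot all be satisfied, even for almost every $t$.*

**Proof**: We begin with a classical encoding by matrices [20, 23]. For an index sequence $w$, let $A_w$ and $B_w$ be the two concatenations, read as base-3 numerals. Let $Z_w$ be 1 if $w$ is empty and 0 otherwise. Appending an index to $w$ transforms the row vector
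$$(1,\ A_w,\ B_w,\ A_w^2,\ A_wB_w,\ B_w^2,\ Z_w)$$
linearly. So we can compute $7\times7$ matrices $M_1,\dots,M_5$, a row $\gamma\neq0$ and a column $\nu$ such that
$$\gamma M_w\nu=(A_w-B_w)^2-1+Z_w,$$
where $M_w$ is the product of the matrices along $w$. This number is negative exactly when $w$ is a solution. Positive scaling preserves signs, so we may assume $\|M_d\|_\infty\le1$, $\|\nu\|_\infty\le1$ and $\|\gamma\|_1\le1$.

Almost every $t\in[0,1]$ has a digit 0 in base 6. Put $\psi(t)=M_w\nu$, where $w$ is the sequence of digits before the first 0, and let $\Psi(t)=\int_0^t\psi$. Then
$$\Psi\Big(\frac t6\Big)=\frac{t\nu}{6},\qquad \Psi\Big(\frac{t+d}6\Big)=\Psi\Big(\frac d6\Big)+\frac{M_d\Psi(t)}6\quad(d=1,\dots,5).$$
In particular $\Psi(1)=(\nu+\sum_dM_d\Psi(1))/6$. This linear equation has a unique solution, since $\|\sum_dM_d/6\|_\infty<1$. Therefore $\Psi(1)$ and all the $\Psi(d/6)$ are computable rational vectors.

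The function $\gamma\Psi$ has slope $\gamma M_w\nu$ on the interval of numbers whose expansion begins with $w0$. Hence *$\gamma\Psi$ is nondecreasing if and only if the instance has no solution.*

Take unknowns $g_0,g_1,f_1,\dots,f_7$, and let $F$ abbreviate the vector with entries $2f_l-g_0$. The equations are
$$\begin{aligned}
g_0\big(\tfrac{t+d}6\big)&=\tfrac16\big(g_0(t)+d\big) &&(d=0,\dots,5),\\
F\big(\tfrac t6\big)&=\tfrac16\,g_0(t)\,\nu,\\
F\big(\tfrac{t+d}6\big)&=\Psi\big(\tfrac d6\big)+\tfrac16M_dF(t)&&(d=1,\dots,5),\\
g_1(t)&=\gamma F(t).
\end{aligned}$$
Collect like terms. If an unknown $f$ occurs in one equation with two different arguments, replace one occurrence by a new unknown $f'$ and add the equation $f(t)-f'(t)=0$. The result is a monotone system.

First suppose that $\gamma\Psi$ is nondecreasing. Take $g_0(t)=t$, $g_1=\gamma\Psi$ and $f_l(t)=(t+\Psi_l(t))/2$. Since $\|\psi\|_\infty\le1$, these are nondecreasing maps into $[0,1]$, and they solve the system.

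Now suppose that the equations hold almost everywhere. By the first line, the essential supremum of $|g_0(t)-t|$ is at most one sixth of itself. So $g_0(t)=t$ almost everywhere. By the next two lines, the same argument gives $F=\Psi$ almost everywhere. Thus the continuous function $\gamma\Psi$ agrees almost everywhere with the nondecreasing function $g_1$, and is itself nondecreasing. ∎

### 3.2 Truthful selection from a correspondence

**Definition 5 (TRUTHFUL-SELECTION)** *There are two agents. The pieces of agent 1 are called* rows, *and those of agent 2* columns. *We are given a finite outcome set $X$, partitioned into nonempty sets $X_{\alpha\beta}$, one for each row $\alpha$ and column $\beta$. We are also given rational affine values, of any sign, on each piece. We are asked whether some deterministic truthful mechanism, with arbitrary real payments, chooses an outcome in $X_{\alpha\beta}$ whenever the reports lie in row $\alpha$ and column $\beta$.*

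**Theorem 3** *TRUTHFUL-SELECTION is undecidable, even with a bounded number of rows, columns and outcomes.*

**Proof**: We reduce from the systems of Lemma 1. Rows will represent unknowns, and columns will represent equations. Agent 1's incentives will make certain thresholds satisfy each equation. Agent 2's incentives will make the thresholds for one unknown, in different equations, come from a single monotone function.

For each unknown $f_i$ there are three rows $(i,0)$, $(i,1)$ and $(i,*)$. A type in these rows has a *level* $\sigma$, equal to $0$, $1$ and $s$ respectively. For each equation $e$ there is a column, whose types we write as $(e,t)$. If $f_i$ occurs in $e$, let $\tau_{ei}$ be its argument map.

The outcomes are as follows.

- If $f_i$ does not occur in $e$, each row of $i$ has one *idle* outcome in column $e$.
- If $f_i$ occurs in $e$, then in column $e$ the row $(i,*)$ has two outcomes, with *bits* 0 and 1. Row $(i,0)$ has one outcome, with bit 0. Row $(i,1)$ has one outcome, with bit 1.

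Write $e$ as in (2). An outcome with bit $b$ in column $e$ and a row of $i_j$ is given a *class* modulo $k$. The class is $j-1+b$ if $c_j>0$, and $j-b$ if $c_j<0$.

Let $C\ge1$ be a rational number that is at least $2\sum_{j=0}^k|c_j|$ for every equation. A type of agent 1 in a row of $i$, with level $\sigma$, values the outcomes of column $e$ as follows.

- If $i=i_j$, class $j-1$ is worth $0$, class $j$ is worth $c_j\sigma-c_0/k$, and all other outcomes are worth $-C$.
- If $f_i$ does not occur in $e$, idle outcomes are worth $0$ and the others $-C$.

A type $(e,t)$ of agent 2 values all outcomes of the rows $(i,0)$ and $(i,1)$ at 0. It values the outcomes of row $(i,*)$, in all columns, as follows.

- If $f_i$ occurs in $e$, bit 0 is worth $0$, bit 1 is worth $-\tau_{ei}(t)$, and idle outcomes are worth $-C$.
- If $f_i$ does not occur in $e$, idle outcomes are worth $0$ and the others $-C$.

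First suppose that the system has a solution. Where there is a choice of outcome, choose bit 1 exactly when $\sigma\ge f_i(\tau_{ei}(t))$.

Against $(e,t)$, charge agent 1 nothing for idle outcomes and $P_j$ for class $j$, where
$$P_0=0,\qquad P_j-P_{j-1}=c_jf_{i_j}(\tau_j(t))-c_0/k.$$
By (2) we have $P_k=P_0$, so this is well defined. Also $|P_j|\le C/2$, so no type gains from an outcome that it values at $-C$. A type in a row of $i_j$ gains $c_j(\sigma-f_{i_j}(\tau_j(t)))$ from class $j$ as compared with class $j-1$. For either sign of $c_j$, the bit it receives is therefore optimal. This includes the levels 0 and 1, because $0\le f_{i_j}\le 1$.

Against level $\sigma$ in row $(i,*)$, let $\xi=\sup\{y:f_i(y)\le\sigma\}$, taking the supremum of the empty set to be 0. Charge agent 2 the amount $-\xi$ for bit 1, and nothing in all other cases. A type that receives bit 1 has $\tau_{ei}(t)\le\xi$, and a type that receives bit 0 has $\tau_{ei}(t)\ge\xi$. No type gains from an outcome worth $-C$. So the mechanism is truthful.

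Now suppose that a truthful selection exists, and fix $(e,t)$. The rows $(i_j,0)$ and $(i_j,1)$ ensure that every class appears in agent 1's menu. Outcomes of the same class have the same value to every type, so they have the same price $P_j$. Define $\varphi_{ei}(t)$, for $i=i_j$, by
$$c_j\,\varphi_{ei_j}(t)=P_j-P_{j-1}+c_0/k.$$
In the rows of $i$, levels above $\varphi_{ei}(t)$ must receive bit 1, and levels below it must receive bit 0. The rows $(i,0)$ and $(i,1)$ thus force $\varphi_{ei}(t)\in[0,1]$. Summing over $j$ gives
$$\sum_jc_j\,\varphi_{ei_j}(t)=c_0.\tag{3}$$

Next, we claim that $\tau_{ei}(t)<\tau_{e'i}(t')$ implies $\varphi_{ei}(t)\le\varphi_{e'i}(t')$. Otherwise, take a level in row $(i,*)$ strictly between the two thresholds. Against it, $(e,t)$ receives bit 0 and $(e',t')$ receives bit 1. Then (1) gives $\tau_{e'i}(t')\le\tau_{ei}(t)$, a contradiction.

Let $f_i(y)$ be the supremum of $\varphi_{ei}(t)$ over all $(e,t)$ with $\tau_{ei}(t)\le y$. This is a nondecreasing map into $[0,1]$. By the claim, if $y=\tau_{ei}(t)>0$, then
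$$f_i(y^-)\le\varphi_{ei}(t)\le f_i(y).$$
So $\varphi_{ei}(t)=f_i(\tau_{ei}(t))$ for all but countably many $t$. By (3), the $f_i$ satisfy the system almost everywhere.

By Lemma 1, a truthful selection exists if and only if the POST-CORRESPONDENCE instance has no solution. ∎

### 3.3 From selection to revenue

We now prove Theorem 1. The idea is that each agent is almost always indifferent among all outcomes, so revenue is determined by the price list that each agent faces when the others are indifferent. The profitable price lists of different agents rank the outcomes in conflicting orders. If two agents are both charged profitable prices for many of the same outcomes, this conflict forces the mechanism to solve a TRUTHFUL-SELECTION instance.

**Proof of Theorem 1 for separated settings**: Take a TRUTHFUL-SELECTION instance with rows $1,\dots,r$, columns $1,\dots,r'$, and outcome set $X$. Call the two agents' value functions $a$ and $b$. After shifting and scaling, they take values in $[0,1]$. In a truthful selection, two prices in the same menu then differ by at most 1. Shifting each menu, we may assume that all payments lie in $[0,2]$.

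Let $L$ be a large integer, to be fixed at the end, and put
$$R=r+r'+2,\qquad T=20R,\qquad K=L^n,\qquad \Lambda=10n^2KT.$$

*Base outcomes.* These are the $K$ points of $\{1,\dots,L\}^n$. Agent $i$ orders them lexicographically, except that it compares the $i$-th coordinate in reverse. If $k$ is the $m$-th point in this order, let $h_i(k)=\Lambda^{3m}$.

*Copies.* A *copy* consists of two agents $i<j$ and $R$ distinct base outcomes $y_0,\dots,y_r,y_0',\dots,y'_{r'}$ such that
$$h_i(y_\alpha)<h_i(y'_\beta)\quad\text{and}\quad h_j(y'_\beta)<h_j(y_\alpha)\qquad\text{for all }\alpha,\beta.$$
We include every such copy. Its *units* are $U=\Lambda\max_\alpha h_i(y_\alpha)$ and $U'=\Lambda\max_\beta h_j(y'_\beta)$. Thus
$$h_i(y_\alpha)<U,\qquad h_i(y'_\beta)\ge\Lambda^2U,\tag{4}$$
and symmetrically for $j$.

For any $i<j$, every set of at least $RL^{n-2}$ base outcomes contains a copy for $i$ and $j$. Indeed, $R$ of its points agree outside coordinates $i$ and $j$, and the two agents order these points in exactly opposite ways.

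*Pieces.* Each agent has one *zero* piece, and one *simple* piece for each base outcome. In addition, each copy gives its agent $i$ new pieces called rows $0,\dots,r$, and gives its agent $j$ new pieces called columns $0,\dots,r'$. We call the rows and columns *rare* pieces.

*Other outcomes.* Besides $\varnothing$ and the base outcomes, there are the following *auxiliary* outcomes.

- Each copy has its own duplicate of $X$, and its own outcomes $w_1,\dots,w_{r'}$ and $w'_1,\dots,w'_r$.
- There is an outcome $z_{\pi\pi'}$ for every pair $\pi,\pi'$ of nonzero pieces belonging to two different agents. The exception is that there is none when the pair consists of row $\alpha$ and column $\beta$ of the same copy with $(\alpha,\beta)\ne(0,0)$.
- There is one further outcome $z^*$.

*Values.* All values not listed are 0. In particular, zero types value nothing. The simple piece $k$ of agent $i$ values $k$ and all auxiliary outcomes at $h_i(k)$.

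The rows of a copy have the following values, in units of $U$. The letters $X,w,w',y,y'$ refer to that copy, and $\beta$ ranges over $1,\dots,r'$.

| Outcome | Type $(\alpha,s)$ with $\alpha\ge1$ | Row $\alpha=0$ |
|---|---|---|
| $x\in X$ in column $\beta$ | $10\beta+a((\alpha,s),x)$ | $20\beta$ |
| $w_\beta$ | $10\beta-5$ | $20\beta$ |
| $y'_\beta$ | $10\beta-3$ | $2$ |
| $y_\alpha$ | $1$ | $1$ |
| $y'_0$ | $T$ | $0$ |
| $w'_\alpha$ | $T$ | (no such outcome) |
| any $z_{\pi\pi'}$ involving this piece | $T$ | $T$ |

The columns have the mirror-image values. That is, we exchange rows with columns, $a$ with $b$, $y$ with $y'$, $w$ with $w'$, and $U$ with $U'$. No rare type values anything above $T$ units.

The setting is separated. The simple pieces are distinct points, and only they value $z^*$. Each rare piece has a constant positive value for some $z_{\pi\pi'}$ that is worthless to the agent's zero piece and its other rare pieces.

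*Probabilities.* All values are at most $H=T\Lambda^{3K+1}$. The simple piece $k$ of agent $i$ has probability $1/h_i(k)$. The rare pieces of each agent share probability $1/H$ equally, and the zero piece gets the rest. So an agent is nonzero with probability at most $3\Lambda^{-3}$, and the expectation of its largest value is at most $K+1$.

**First suppose that a truthful selection exists.** Define a mechanism according to the number of nonzero reports. Payments that are not mentioned are 0.

- *None.* Choose $\varnothing$.
- *One, by agent $i$.* Choose $k$ for the simple piece $k$, choose $y_\alpha$ for row $\alpha$, and choose $y'_\beta$ for column $\beta$. Agent $i$ pays $h_i$ of the chosen outcome.
- *Two, in row $\alpha$ and column $\beta$ of the same copy, with $(\alpha,\beta)\neq(0,0)$.* If $\alpha=0$, choose $w_\beta$. If $\beta=0$, choose $w'_\alpha$. Otherwise run the selection, with its payments multiplied by $U$ and $U'$ respectively.
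- *Two, in any other pieces $\pi,\pi'$.* Choose $z_{\pi\pi'}$.
- *Three or more.* Choose $z^*$.

Payments are nonnegative and a zero report is never charged. So zero types have no reason to lie, and truthfulness will imply individual rationality. Consider a nonzero type of agent $i$.

If all other agents report zero, then $i$ faces the prices $h_i$ on the base outcomes, with $\varnothing$ free. A simple type can do no better than its utility of 0. By (4), row $\alpha$ gets positive utility from $y_\alpha$ and from nothing else, because $\Lambda^2>T$. Columns are symmetric.

If at least two other agents report nonzero types, then every report of $i$ leads to a free auxiliary outcome. This outcome is $z^*$ or belongs to a pair of other agents. Every type of $i$ is indifferent among these outcomes.

If exactly one other agent reports a nonzero type, then $i$ receives one of its most valued outcomes for free, with two exceptions. These are a row facing a column $\beta\ge1$ of its own copy, and the mirror case. Consider the first. The menu contains $y'_\beta$ and $w_\beta$ for free, outcomes of $X$ in column $\beta$ at prices between 0 and 2 units, and outcomes $z_{\pi\pi'}$ that are worthless to the row.

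- A row $\alpha\ge1$ gets utility at least $10\beta-2$ units. This beats $y'_\beta$ and $w_\beta$, and no other outcome of $X$ is better because the selection is truthful.
- Row 0 gets $20\beta$ units for free, and nothing in the menu is worth more to it.

So the mechanism is truthful. Each simple piece contributes 1 to the expected revenue when the other agents are zero. Hence
$$\mathrm{OPT}\ \ge\ nK(1-3n\Lambda^{-3})\ \ge\ nK-1.\tag{5}$$

**Now suppose that no truthful selection exists.** Take any deterministic, truthful, individually rational mechanism. Payments made while some other agent is nonzero contribute at most $3n^2\Lambda^{-3}(K+1)\le1$ to its revenue. By averaging, there are zero types $\zeta_1,\dots,\zeta_n$ such that the revenue is at most
$$1+\sum_iE_{\theta_i}\,p_i(\theta_i,\zeta_{-i}).$$

Let $S_i$ be the set of base outcomes $k$ such that some type in agent $i$'s simple piece $k$ pays at least $h_i(k)/\Lambda$ against $\zeta_{-i}$. Then $E_{\theta_i}p_i(\theta_i,\zeta_{-i})\le|S_i|+K/\Lambda+1$. So the revenue is at most
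$$\sum_i|S_i|+n+2.\tag{6}$$

We claim that $S_i\cap S_j$ contains no copy for $i$ and $j$. Suppose it does. Fix all other agents at their types in $\zeta$. In four steps we extract a truthful selection.

*Step 1: against $\zeta_j$, row $\alpha$ receives $y_\alpha$, for every $\alpha\ge0$.*

Consider agent $i$'s menu against $\zeta_j$, with absent outcomes priced at infinity. Since $y'_\beta\in S_i$, some type in the simple piece $y'_\beta$ pays at least $h_i(y'_\beta)/\Lambda$. That type values $y'_\beta$ and all auxiliary outcomes at its maximum value. So all of these outcomes cost at least $h_i(y'_\beta)/\Lambda$, which by (4) is at least $\Lambda U>TU$. This holds for every $\beta\ge0$.

Since $y_\alpha\in S_i$, some type in the simple piece $y_\alpha$ pays a positive amount. By individual rationality it pays at most $h_i(y_\alpha)<U$, and it receives $y_\alpha$ or an auxiliary outcome. The auxiliary outcomes cost too much, so $y_\alpha$ is in the menu at a price below $U$.

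Thus $y_\alpha$ is the only entry that gives row $\alpha$ positive utility. Symmetrically, column $\beta$ receives $y'_\beta$ against $\zeta_i$.

*Step 2: at any profile in row $\alpha$ and column $\beta$, the outcome is worth at least as much as $y'_\beta$ to agent $i$, and at least as much as $y_\alpha$ to agent $j$.*

By reporting $\zeta_i$, agent $i$ would obtain $y'_\beta$ by Step 1, and would pay nothing by individual rationality. Its actual payment is nonnegative, so the first statement follows. The second is symmetric.

*Step 3: in row 0 and column $\beta\ge1$, the outcome is $w_\beta$.*

Column $\beta$ values $y_0$ at $T$ units. By Step 2, the outcome is therefore $y_0$, $w_\beta$, or some $z_{\pi\pi'}$ involving column $\beta$. Row 0 values these at $1$, $20\beta$ and $0$ units respectively, and by Step 2 it needs at least 2. So the outcome is $w_\beta$. Symmetrically, the outcome in row $\alpha\ge1$ and column 0 is $w'_\alpha$.

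*Step 4: in row $\alpha\ge1$ and column $\beta\ge1$, the outcome $x$ lies in $X_{\alpha\beta}$.*

By Step 2, $x$ is worth at least $10\beta-3$ units to agent $i$ and at least $10\alpha-3$ units to agent $j$. The only outcomes that both agents value positively are those of $X$, together with $y_\alpha$, $y'_\beta$, $w_\beta$ and $w'_\alpha$. Of these, $y_\alpha$ and $w_\beta$ are worth too little to $i$, while $y'_\beta$ and $w'_\alpha$ are worth too little to $j$.

So $x\in X_{\alpha'\beta'}$ for some $\alpha',\beta'$. From $10\beta'+1\ge10\beta-3$ we get $\beta'\ge\beta$. Now apply (1) to agent $i$'s type and a type in row 0, which receives $w_\beta$ by Step 3. This gives
$$10(\beta'-\beta)+6\ \ge\ 20(\beta'-\beta),$$
so $\beta'\le\beta$. Hence $\beta'=\beta$, and symmetrically $\alpha'=\alpha$.

Restrict the mechanism to the rows and columns numbered at least 1, and divide the two agents' payments by $U$ and $U'$. The term $10\beta$ is constant within each menu of $i$, and $10\alpha$ is constant within each menu of $j$. So by Step 4 the restriction is a truthful selection. This contradiction proves the claim.

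It follows that $|S_i\cap S_j|<RL^{n-2}$ for all $i<j$. Since $\sum_i|S_i|\le K+\sum_{i<j}|S_i\cap S_j|$, the bound (6) gives
$$\mathrm{OPT}\ \le\ G:=K+n^2RL^{n-2}+n+2.$$
Because $K=L^n$, the ratio $(nK-1)/G$ tends to $n$ as $L$ grows. Choose $L$ so that it exceeds $n-\varepsilon$. By (5), distinguishing the two cases of the theorem would decide TRUTHFUL-SELECTION. Finally, $R$ and $|X|$ are bounded by absolute constants, so the numbers of outcomes and pieces are bounded in terms of $n$ and $\varepsilon$. ∎

**Proof of Theorem 1 for continuous settings**: We connect the pieces of the setting just constructed. Let $E_i$ be the set of endpoint types of agent $i$'s pieces, and let $v_e$ be the value vector of $e\in E_i$.

Add one outcome for each tuple $c\in\prod_i(E_i\cup\{-\})$ other than $(-,\dots,-)$. The old types value the new outcomes at 0. For $e\in E_i$, let $\mathbf 1_e$ be the indicator vector of the new outcomes with $c_i=e$.

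List each agent's pieces in any order. Join the end $e$ of each piece to the beginning $e'$ of the next by three new pieces, along the path
$$v_e\ \to\ v_e+8H\mathbf 1_e\ \to\ v_{e'}+8H\mathbf 1_{e'}\ \to\ v_{e'}.$$
Give each agent's new pieces total probability $\delta$, and multiply the old probabilities by $1-\delta$.

A mechanism for the new setting restricts to one for the old setting, with the new outcomes replaced by $\varnothing$. Values are at most $9H$, so $\mathrm{OPT}$ rises by at most $9n^2H\delta$.

Conversely, we extend any truthful, individually rational mechanism for the old setting. Call a type *active* if it lies on the middle piece of a path, or has value vector $v_e+\lambda\mathbf 1_e$ with $\lambda>2H$. Treat an inactive new type $v_e+\lambda\mathbf 1_e$ as the old type $e$. If no report is active, run the old mechanism.

Otherwise choose a new outcome $c$, as follows. An inactive agent gets $c_i=-$ and pays nothing. An active agent gets its best choice of $c_i=e\in E_i$ at the prices $2H-u_i(e)$. Here $u_i(e)$ is the utility of $e$ in the old mechanism against the other reports if all of them are inactive, and is 0 otherwise. These prices lie in $[H,2H]$ and do not depend on $i$'s report.

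Among the new outcomes, agent $i$ cares only about $c_i$. We check each kind of type.

- An old type loses by making an active report.
- The type $v_e+\lambda\mathbf 1_e$ can get $u_i(e)$, and no more, from inactive reports. Choosing $c_i=e$ gives it $u_i(e)+\lambda-2H$, and any other choice of $c_i\in E_i$ gives negative utility. So it is active exactly when this is strictly better.
- A type on a middle piece gets at least $4H-2H$ by being active, and at most $H$ otherwise.

So the extension is truthful and individually rational, and it keeps at least a $(1-\delta)^n$ fraction of the revenue. For small $\delta$, the ratio between the two cases still exceeds $n-\varepsilon$. ∎

The result also applies to agents who care only about the goods they receive, provided that the seller cannot withhold goods.

**Corollary 1** *Consider two-bidder combinatorial auctions in which all items must be allocated. Types are as in Definition 1, and each bidder's value is a monotone function of its own bundle. No algorithm approximates the optimal deterministic truthful revenue within a factor smaller than 2.*

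**Proof**: Take the separated setting for $n=2$ and an even number $m$ with $\binom m{m/2}\ge|O|$. Identify the outcomes with equal splits of $m$ items, and let the unused equal splits be worthless. A type values every bundle of fewer than $m/2$ items at 0. It values every bundle of more than $m/2$ items at its maximum value over $O$, which is constant on each piece.

The mechanism behind (5) is unaffected. In Step 1, a large bundle is overpriced for the same reason as an auxiliary outcome. In Steps 3 and 4 both bidders must have positive value, which rules out unequal splits. The rest of the proof is unchanged. ∎

## 4 Randomized mechanisms

We now show that lotteries remove the obstacle for separated settings. We regard $v_i(\theta_i)$ as a vector in $\mathbb R^O$.

**Definition 6** *A* randomized mechanism *assigns to each profile a distribution $x(\theta)$ over $O$ and expected payments $p_i(\theta)\ge0$. It is truthful in* dominant strategies *if, for every $\theta_{-i}$, the true report maximizes $v_i(\theta_i)\cdot x-p_i$. It is truthful in* Bayes-Nash equilibrium *if the true report maximizes the expectation of this quantity over $\theta_{-i}$. In each case, individual rationality requires the maximum to be nonnegative.*

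Scale the values to be at most 1. Let $d\le1$ be the largest number that bounds from below the sup-norm distance between any two pieces of the same agent, and between the origin and any piece not containing it.

**Theorem 4** *Fix $n$. For separated settings and either solution concept, linear programming finds an exactly truthful, individually rational randomized mechanism whose revenue is within $\varepsilon$ of the supremum over all such mechanisms. The running time is polynomial in the input size, $1/\varepsilon$ and $1/d$.*

**Proof**: Assume $\varepsilon\le1$, and cut each piece into $m=\lceil3n^2|O|/(\varepsilon d^2)\rceil$ equal *cells*. A *step mechanism* depends only on the cells of the reports. Its incentive and participation constraints are affine in the true type, so it is enough to impose them at the two endpoints of each cell. The best step mechanism is therefore the solution of a linear program of polynomial size. It remains to turn an arbitrary mechanism into a step mechanism while losing at most $\varepsilon$.

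We first make the incentives strict, by mixing in a strictly truthful mechanism (an idea used, for example, in [18]). With probability $\eta=2n|O|/(md^2)$, do the following instead of running the given mechanism. Draw an agent $i$, an outcome $o$ and a price in $[0,1]$ uniformly at random. If $i$'s reported value for $o$ is at least the price, choose $o$ and charge $i$ that price. Otherwise choose $\varnothing$.

In this procedure, an agent with value vector $v$ pays $\|v\|_2^2/(2n|O|)$ in expectation, and loses $\|v-v'\|_2^2/(2n|O|)$ by reporting $v'$. So the mixture has two properties:

1. Reporting a type in another piece loses at least $1/m$.
2. Every type in a piece that does not contain the origin pays at least $1/m$.

Next, replace the lottery on each product of cells by its average. To define agent $i$'s payments, average over the other agents' types. For dominant strategies, average within a fixed choice of their cells. For Bayes-Nash equilibrium, average over all their types. This gives a truthful single-agent mechanism $(x,p)$ with properties 1 and 2. Let $u\ge0$ be its utility function.

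On a piece with values $v(s)=v(0)+s\,g$, the function $u$ is convex, and $g\cdot x(s)\in[-1,1]$ is a subgradient at $s$. For a cell $J$ with left endpoint $s_0$, let $x_J$ and $p_J$ be the averages of $x$ and $p$ over $J$. Charge
$$q_J=v(s_0)\cdot x_J-u(s_0).$$
Since $g\cdot x_J$ is the average slope of $u$ on $J$, the function $s\mapsto v(s)\cdot x_J-q_J$ is the chord of $u$ over $J$.

For $s\in J$, type $s_0$ loses between $0$ and $2(s-s_0)$ by reporting $s$. Averaging over $J$ gives
$$p_J-1/m\ \le\ q_J\ \le\ p_J.\tag{7}$$

The chord lies above $u$ on $J$, and below $u$ on the rest of the piece. So each type gets at least its old utility from its own cell, and at most its old utility from any other cell of its piece. By property 1 and (7), it also gets at most its old utility from any cell of another piece. The step mechanism is thus truthful and individually rational.

Its payments are nonnegative. If the piece does not contain the origin, this follows from property 2 and (7). Otherwise, since values are nonnegative, the origin is an endpoint of the piece. There $u=0$, and the chord, which is at most $u$ there, equals $-q_J$.

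Revenue is at most $n$, so the total loss is at most $n\eta+n/m\le\varepsilon$. ∎

The dependence on $d$ affects only the running time. In particular, the optimal randomized revenue can be computed to any accuracy on all the separated settings built in the proof of Theorem 1.

## 5 Dispensing with randomization: a difference between the solution concepts

Under Bayes-Nash implementation, the agents' own types can supply the coins. This is the phenomenon behind the equivalence theorem of Chen, He, Li and Sun [5]. For step mechanisms it has a simple constructive form, a jointly controlled lottery [1].

**Theorem 5** *For $n\ge2$, the Bayes-Nash mechanism of Theorem 4 can be made deterministic, and individually rational at every profile, without changing its revenue.*

**Proof**: Let $\rho_j\in[0,1]$ be the relative position of agent $j$'s report within its cell. Use $\rho=\sum_j\rho_j \bmod 1$ to select an outcome from the lottery prescribed for the reported cells.

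Fix any report of agent $i$, and let the others be truthful. Conditional on their cells, $\rho$ is uniform. So a report in cell $J$ gives $i$ the same outcome distribution $x_J$ as before.

Let $q_J$ be the old expected payment for that cell. When $i$ reports $\theta_i\in J$ and $o$ is chosen, charge
$$q_J\,\frac{v_i(\theta_i,o)}{v_i(\theta_i)\cdot x_J}.$$
If the denominator is 0, then $q_J=0$ and we charge nothing. The expected payment is still $q_J$, so incentives and revenue are unchanged. Since $q_J\le v_i(\theta_i)\cdot x_J$, the payment never exceeds the reported value. ∎

For separated settings, then, neither determinism nor dominant strategies is an obstacle by itself. Only their combination makes the design problem uncomputable.

## 6 Related research

The closest work is that of Conitzer and Sandholm, who proved NP-completeness for deterministic mechanisms with finite types, first without payments [8] and then for revenue [9]. Later hardness results also concern finite type spaces.

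- Papadimitriou and Pierrakos [19] showed that optimal deterministic single-item auctions are NP-hard to compute for three correlated bidders. The randomized problem is a linear program [11].
- Daskalakis, Deckelbaum and Tzamos [10] proved #P-hardness for one additive buyer.
- Liu, Liu and Wang [16] recently proved #P-hardness for dominant-strategy auctions with identically distributed values.

All of these problems can be solved given enough time. Uncomputability is known elsewhere in economic theory, for example for competitive equilibria [21]. We know of no earlier result showing that the optimal revenue of a static mechanism design problem cannot be approximated by any algorithm.

For Bayes-Nash implementation there are general algorithms [3], and general ways to repair approximate truthfulness [4]. The Bayes-Nash parts of Theorems 4 and 5 are in that spirit, and we include them to complete the comparison. Theorem 1 shows that comparable guarantees are impossible for deterministic dominant-strategy mechanisms.

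Another line of work searches numerically for auctions with continuous types [12, 24] and certifies upper bounds on their revenue [14]. Those auctions allow items to remain unsold, and our lower bound does not cover them. It does rule out extending such methods, with a nontrivial guarantee, to deterministic mechanisms over general outcome sets.

Deriving functional equations for thresholds from truthfulness is a familiar technique. It appears in Roberts' theorem [22], in its extensions to auctions [15], and in the proof of the Nisan–Ronen conjecture [6]. There, the equations are used to show that truthful mechanisms have a simple form. Theorem 3 shows that on restricted domains they can encode arbitrary computation. Our simple pieces follow an equal-revenue distribution, a standard device in revenue maximization (see [13]).

## 7 Conclusions and future research

With continuous types, the design of deterministic dominant-strategy mechanisms cannot be automated in general. It is undecidable whether a correspondence has a truthful selection. For revenue, no algorithm improves on the factor $n$ obtained by serving a single agent. For separated settings, allowing lotteries or accepting Bayes-Nash implementation brings the problem back within reach of linear programming.

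Our hard settings have nonconvex type spaces, rare types and widely spread values. The most interesting open question is whether the optimum becomes computable when the type spaces are convex. A second question is whether Corollary 1 survives when items may remain unsold, since the seller can then escape a constraint by excluding a bidder at a small set of profiles. Finally, we do not know whether Theorem 4 holds without separation.

## References

[1] R. Aumann and M. Maschler. *Repeated Games with Incomplete Information*. MIT Press, 1995.

[2] M.-F. Balcan, A. Blum, J. Hartline, and Y. Mansour. Reducing mechanism design to algorithm design via machine learning. *JCSS*, 2008.

[3] Y. Cai, C. Daskalakis, and S. M. Weinberg. Optimal multi-dimensional mechanism design: Reducing revenue to welfare maximization. *FOCS*, 2012.

[4] Y. Cai, A. Oikonomou, G. Velegkas, and M. Zhao. An efficient ε-BIC to BIC transformation and its application to black-box reduction in revenue maximization. *SODA*, 2021.

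[5] Y.-C. Chen, W. He, J. Li, and Y. Sun. Equivalence of stochastic and deterministic mechanisms. *Econometrica*, 2019.

[6] G. Christodoulou, E. Koutsoupias, and A. Kovács. A proof of the Nisan–Ronen conjecture. *STOC*, 2023.

[7] V. Conitzer. Open problem: Computing the optimal deterministic budget-balanced mechanism. arXiv:2610.08795.

[8] V. Conitzer and T. Sandholm. Complexity of mechanism design. *UAI*, 2002.

[9] V. Conitzer and T. Sandholm. Self-interested automated mechanism design and implications for optimal combinatorial auctions. *EC*, 2004.

[10] C. Daskalakis, A. Deckelbaum, and C. Tzamos. The complexity of optimal mechanism design. *SODA*, 2014.

[11] S. Dobzinski, H. Fu, and R. Kleinberg. Optimal auctions with correlated bidders are easy. *STOC*, 2011.

[12] P. Dütting, Z. Feng, H. Narasimhan, D. Parkes, and S. Ravindranath. Optimal auctions through deep learning. *ICML*, 2019.

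[13] S. Hart and N. Nisan. Approximate revenue maximization with multiple items. *Journal of Economic Theory*, 2017.

[14] Y. Jiang, D. Parkes, and T. Wang. Duality for optimal multi-item, multi-bidder auction design: Revenue certificates through deep learning. arXiv:2606.10112.

[15] R. Lavi, A. Mu'alem, and N. Nisan. Towards a characterization of truthful combinatorial auctions. *FOCS*, 2003.

[16] B. Liu, Z. Liu, and Z. Wang. Optimal multi-item auctions with i.i.d. values. arXiv:2610.11051.

[17] T. Neary. Undecidability in binary tag systems and the Post correspondence problem for five pairs of words. *STACS*, 2015.

[18] K. Nissim, R. Smorodinsky, and M. Tennenholtz. Approximately optimal mechanism design via differential privacy. *ITCS*, 2012.

[19] C. Papadimitriou and G. Pierrakos. On optimal single-item auctions. *STOC*, 2011.

[20] A. Paz. *Introduction to Probabilistic Automata*. Academic Press, 1971.

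[21] M. Richter and K.-C. Wong. Non-computability of competitive equilibrium. *Economic Theory*, 1999.

[22] K. Roberts. The characterization of implementable choice rules. In *Aggregation and Revelation of Preferences*, North-Holland, 1979.

[23] G. Rote. Probabilistic finite automaton emptiness is undecidable. arXiv:2405.03035.

[24] T. Wang, Y. Jiang, and D. Parkes. GemNet: Menu-based, strategy-proof multi-bidder auctions through deep learning. *EC*, 2024.
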